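# Joins, locks and liveness for dynamic parametric processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic parametric processes model recursive programs whose threads create unboundedly many identical threads and share variables with them. Muscholl, Seidl and Walukiewicz proved reachability decidable for this model, and asked whether sets of configurations and joins can be handled too. We add joins and nested readers–writer locks, and show how to check every monadic second-order property of the process tree that is closed under duplicating children. For finite runs the original assumptions suffice. For pushdown processes we also handle infinite runs, provided they contain no infinite chain of spawns. For finite-state and pushdown processes the problem is $\mathbf F_{\varepsilon_0}$-complete. It becomes undecidable without nesting, without closure under duplication, or with infinite chains.

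## 1 Introduction

Threads in languages such as Java or Rust exchange data through shared variables, and they also wait for each other. A thread may join the workers it has created, or take a readers–writer lock before it updates their data. Recursion makes both features hard to analyze: reachability is undecidable for two pushdown threads that share a finite variable [18]. Two lines of research have each kept one feature by giving up the other.

The first line keeps synchronization. Nested locking is decidable for pushdown threads without shared variables [14]. Dynamic pushdown networks add thread creation [2], and regular sets of their configurations can be analyzed in the presence of nested locks and joins [7]. Mascle, Muscholl and Walukiewicz treat dynamically created nested locks and liveness, again without shared variables [16].

The second line keeps the variables and makes the number of threads a parameter [13, 11]. For one leader and arbitrarily many identical contributors, safety [5] and linear-time properties [4, 6] are decidable. In particular, Fortin, Muscholl and Walukiewicz can test that all contributors are blocked at the end of a run [6]. Safety remains decidable for hierarchies of fixed depth [15]. Finally, Muscholl, Seidl and Walukiewicz introduced *dynamic parametric processes*, in which every process may spawn arbitrarily many children, and proved reachability decidable [17]. Their processes cannot wait for all their children. They left open whether one can decide reachability of sets of configurations, such as those where all children of a process have terminated, and whether the barriers of [7] can be handled.

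We answer both questions positively, in a model that combines the two lines. Each process owns variables and locks. It takes its own locks exclusively, while its children take them in shared mode and in nested fashion. Joins are a special case. A specification is a monadic second-order (MSO) formula about the tree of processes and their finite or infinite histories, closed under duplicating children. We show that model checking is decidable on finite runs for all classes of processes considered in [17]. For pushdown processes it is also decidable on infinite runs whose process tree has no infinite branch. For finite-state and pushdown processes both problems are $\mathbf F_{\varepsilon_0}$-complete. We also prove the conjecture of [17] that its EXPTIME bound for generalized futures is tight.

The proof in [17] rests on the following observation. Once a child has performed an action, a copy of it can be parked in front of that action and repeat it at any later time. This fails in our model, since a parked copy may hold a lock, or may have to finish before a join. We therefore justify *each occurrence* of an action by a complete run of some child, including its future. Such runs, with one marked position, are well-quasi-ordered by the priority embedding of Haase, Schmitz and Schnoebelen [10]. As a result, all the descendants of a process can be replaced by a finite automaton.

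From [17] we keep the plan of replacing children by a growing hypothesis. We compute it through emptiness tests, in the style of Valk and Jantzen [23]. Our reductions pass a word down a chain of processes, as Guillou, Mascle and Waldburger do to simulate lossy channels in broadcast networks [8]. The class $\mathbf F_{\varepsilon_0}$ also occurs for finite-state processes with rendez-vous on trees of bounded depth [3]. In that model unbounded depth is undecidable.

*Overview.* Section 2 defines the model and states the main results. Section 3 turns specifications into finitely many types, and Section 4 decomposes runs. Section 5 proves decidability and Section 6 determines the complexity. Section 7 shows undecidability beyond our assumptions, and Section 8 treats generalized futures.

## 2 Basic definitions

We begin with a program that uses the new operations.

**Example 1.** Every process below has a variable `x` and two locks `m` and `h`.

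```
server() {                        client() {
  x = 1;                            while (*) {
  spawn(client, holding h);           acq(m);
  while (*) {                         if (parent.x == 0) write(#);
    lock(m);                          rel(m);
    x = 0; x = 1;                     if (*) server();
    unlock(m);                      }
  }                                 rel(h);
  lock(h); unlock(h);             }
  x = 0;
}
```

Clients are created holding their parent's lock `h` and release it when they terminate, so `lock(h); unlock(h)` is a join. A client may act as a server in turn, with its own variable and locks. The value `#` is never written, but an analysis that ignores either lock reports that it can be.

### 2.1 Transition systems

A *dynamic parametric process with locks* is a tuple $\mathcal S=\langle Q,X,Y,L,V,\Delta,q_{\rm init},v_{\rm init}\rangle$. The set $Q$ of states may be infinite. The sets $X$ of local variables, $Y$ of parameters, $L$ of locks and $V$ of values are finite. The transitions $q\xrightarrow{a}q'$ in $\Delta$ carry labels from a finite set. Every label stands for one of these actions:

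- $\tau$, a silent action;
- $\mathsf r(z,v)$ and $\mathsf w(z,v)$, which read and write the value $v$ in $z\in X\cup Y$;
- $\mathsf{spawn}(p,\sigma,\eta)$, where $p\in Q$, the map $\sigma:Y\to X\cup Y$ is injective, and the *handle* $\eta$ is a lock or the empty word;
- $\mathsf{acq}(\ell)$ and $\mathsf{rel}(\ell)$, which take and release the parent's lock $\ell$ in shared mode;
- $\mathsf{lock}(\ell)$ and $\mathsf{unlock}(\ell)$, which take and release the process's own lock $\ell$ exclusively.

Several labels may stand for the same action, so a label can also report on the state reached. Let $D$ consist of the spawn labels and one extra label $d_{\rm init}=\mathsf{spawn}(q_{\rm init},\mathrm{id},\varepsilon)$.

The model of [17] is the case $L=\emptyset$ where $Y$ consists of the global variables and a copy of $X$, and $\sigma$ fixes the former and maps the latter to $X$.

### 2.2 Semantics

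A configuration is a finite tree of processes. Each process has a state, its own memory cell for every $x\in X$, its own copy of every lock, and a *lock stack* listing the locks of its parent that it holds.

The action $\mathsf{spawn}(p,\sigma,\eta)$ creates any finite number of children, possibly zero. They start in state $p$ with lock stack $\eta$, their cells contain $v_{\rm init}$, and their own locks are free. Their parameter $y$ denotes the cell that the parent calls $\sigma(y)$. Reads and writes have the usual meaning. Locks obey the following rules.

- $\mathsf{acq}(\ell)$ pushes $\ell$. It requires that $\ell$ is not on the lock stack and that the parent does not hold it.
- $\mathsf{rel}(\ell)$ pops $\ell$, which must be on top.
- $\mathsf{lock}(\ell)$ requires that neither the process nor any of its children holds this lock.
- $\mathsf{unlock}(\ell)$ requires that the process holds it. While it does, spawns with handle $\ell$ are disabled.

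The parameters of the root and the locks of its missing parent belong to the *environment*, which never blocks an operation. As in [17], consistency of global variables is left to the specification.

A *step* is a transition of one process. As in [17], we also let several processes move together. They must perform the same read, write, $\mathsf{acq}$ or $\mathsf{rel}$ on the same cell or lock, and none may be an ancestor of another. For $d\in D$, a *$d$-run* is a finite or infinite sequence of steps starting from a single process created by $d$. A *run* is a $d_{\rm init}$-run.

The *history* of a process is the word that lists, in order:

- the labels of its own transitions;
- a letter $\bar{\mathsf r}(z,v)$ or $\bar{\mathsf w}(z,v)$ for each step in which proper descendants access the cell that it calls $z$;
- a letter $\overline{\mathsf{acq}}(\ell)$ or $\overline{\mathsf{rel}}(\ell)$ for each step in which children operate on its lock $\ell$.

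The last two kinds of letters are called *barred*. Each step contributes at most one letter to each history.

The *tree* of a run consists of all processes ever created, each labeled with its spawn label and its history. The run is *well-founded* if this tree has no infinite branch. Such a run may be infinite and may create infinitely many processes. If spawning is not recursive, all runs are well-founded.

### 2.3 Problem statement and main results

Regular languages may contain both finite and infinite words. A *lasso* is a finite or ultimately periodic word.

The *$N$-fold expansion* of a tree replaces every child subtree by $N$ copies, at all levels, for $N\ge1$.

**Definition 1 (Specification).** A *specification* is an MSO sentence $\varphi$ over the child relation and unary predicates of the form "was created by $d$ and has its history in $R$", with $R$ regular. We require *closure under duplication*: if a tree satisfies $\varphi$, then so do its expansions.

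Closure is automatic for formulas built from the predicates with Boolean operations and the modalities "some child" and "some descendant". Specifications thus express reachability, LTL properties of the global variables, and conditions such as "every process terminates or moves infinitely often". They can say "two processes are in a critical section", but not "there is exactly one child".

A finite history determines the values of the process's cells and the locks it holds. For pushdown processes, we can make labels report the control state and the membership of the pushdown in given regular sets, by storing automaton states in the pushdown symbols. So specifications on finite runs cover all MSO-definable sets of configurations that are closed under duplication.

*Remark.* A joint step can be replaced by consecutive single steps, which only repeats barred letters in histories. If the predicates are invariant under such repetitions, our results therefore hold for the usual interleaving semantics too.

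**Definition 2 (Admissible classes).** A class of transition systems is *admissible* if one can decide, given a system of the class, a state $p$ and a regular language $K$ of finite words, whether some word of $K$ labels a path from $p$. It is *$\omega$-admissible* if this is decidable for all regular $K$, and a positive answer is always witnessed by a lasso in $K$.

A witness can then be found by trying the lassos one by one. Classes that are admissible in the sense of [17] are admissible in this sense. Examples are higher-order pushdown systems with collapse and vector addition systems with states. Finite-state and pushdown systems are $\omega$-admissible [1].

**Theorem 1.** *Given a dynamic parametric process with locks $\mathcal S$ and a specification $\varphi$, it is decidable*

(a) *whether some finite run satisfies $\varphi$, if $\mathcal S$ ranges over an admissible class;*

(b) *whether some well-founded run satisfies $\varphi$, if $\mathcal S$ ranges over an $\omega$-admissible class.*

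We refer to [20] for the fast-growing function $F_{\varepsilon_0}$ and the complexity class $\mathbf F_{\varepsilon_0}$.

**Theorem 2.** *For finite-state and for pushdown processes, both problems are $\mathbf F_{\varepsilon_0}$-complete. The lower bound holds already for reachability in finite-state processes with one local variable.*

## 3 Types

We first remove counting from the specification. Passing to expansions for this purpose is an idea of Janin and Walukiewicz [12].

The composition theorem for MSO [22] computes from $\varphi$ a finite set $T$ of theories, a subset $T_{\rm acc}$ and a number $N\geq 1$ with two properties. A tree satisfies $\varphi$ iff its theory is in $T_{\rm acc}$. Moreover, the theory of a tree is a computable function of the predicates true at its root and of the numbers of child subtrees with each theory, counted up to $N$.

The *type* of a process is the theory of the $N$-fold expansion of its subtree. The type of a $d$-run is that of its root. In an expansion, every truncated count is $0$ or $N$. So for $d\in D$, $t\in T$ and $S\subseteq T$ we can compute a regular language $R_{d,t,S}$ with this property: a process created by $d$, whose children have exactly the types in $S$, has type $t$ iff its history is in $R_{d,t,S}$.

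**Lemma 1.** *Some well-founded run satisfies $\varphi$ iff some well-founded run has its type in $T_{\rm acc}$. The same holds for finite runs.*

*Proof.* The direct implication is closure under duplication. For the converse, we check that the expansion of the tree of a run is again the tree of a run. Let all copies move in lockstep. A read, write, $\mathsf{acq}$ or $\mathsf{rel}$ step becomes one joint step for each copy of the cell or lock concerned. Any other step becomes one step for each copy of the process. This preserves histories, finiteness and well-foundedness. ∎

## 4 Traces and embeddings

We now describe how the runs of children fit into the history of their parent. A *weighted word* is a word in which every position carries a set of locks, its *weight*. Positions are numbered from $0$.

We view a history as a weighted word by giving weight $L\setminus\{\ell\}$ to the letters $\mathsf{lock}(\ell)$ and weight $L$ to all others. The weight lists the locks that children are allowed to hold at that moment.

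Let $d=\mathsf{spawn}(p,\sigma,\eta)$, and let $\alpha$ be the root history of a $d$-run. Its *trace* $\mathrm{tr}_d(\alpha)$ is what a parent would see of it. The trace starts with $d$. It continues with the letters of $\alpha$, translated as follows:

- for $y\in Y$, both $\mathsf r(y,v)$ and $\bar{\mathsf r}(y,v)$ become $\bar{\mathsf r}(\sigma(y),v)$, and similarly for writes;
- $\mathsf{acq}(\ell)$ and $\mathsf{rel}(\ell)$ become $\overline{\mathsf{acq}}(\ell)$ and $\overline{\mathsf{rel}}(\ell)$;
- all other letters are erased.

The weight of a position of the trace is the set of locks on the root's lock stack after it. A step of the $d$-run is *visible* if it yields a letter of the trace, and *hidden* otherwise.

**Definition 3 (Embedding, covering).** An *embedding* of a weighted word $w$ into a weighted word $z$ is a strictly increasing, letter-preserving map $e$ on positions such that
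$$\text{weight}_w(i)\subseteq\text{weight}_z(j)\qquad\text{whenever } e(i)\le j<e(i+1).$$
If $i$ is the last position of $w$, we put $e(i+1)=\infty$. A *covering* of a history is a family of embeddings of traces into it, such that every barred position lies in some image and every position lies in only finitely many.

Embeddings compose. An embedding of a trace into a trace maps $0$ to $0$, since only that position is unbarred.

A word $\alpha$ is *valid* for $d=\mathsf{spawn}(p,\sigma,\eta)$ if:

- **(V1)** its unbarred letters label a path from $p$;
- **(V2)** every read of a variable $x\in X$, barred or not, returns the value last written to $x$, or $v_{\rm init}$ if there is none;
- **(V3)** its letters $\mathsf{acq}$ and $\mathsf{rel}$ obey the rules of the lock stack, starting from $\eta$;
- **(V4)** for each $\ell$, the letters $\mathsf{lock}(\ell)$ and $\mathsf{unlock}(\ell)$ alternate, starting with the former, and neither $\overline{\mathsf{acq}}(\ell)$ nor a spawn with handle $\ell$ occurs while $\ell$ is locked.

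Conditions (V2)–(V4) are regular.

**Lemma 2.** *Let $(\rho_c)_{c\in C}$ be a countable family, where $\rho_c$ is a $d_c$-run with trace $w_c$. The following are equivalent.*

1. *There is a $d$-run with root history $\alpha$, in which the root has the children $c\in C$ and the subtree of each $c$ performs $\rho_c$.*
2. *The word $\alpha$ is valid for $d$, and there are embeddings $e_c$ of $w_c$ into $\alpha$ that form a covering.*

*Proof.* Assume 1. Validity is immediate. Let $e_c$ map $0$ to the spawn that created $c$, and map each visible step of $\rho_c$ to the position it yields in $\alpha$. The weight condition holds because no child holds $\ell$ when the root performs $\mathsf{lock}(\ell)$. Every barred letter comes from some subtree, and every step involves or creates only finitely many children.

Assume 2. Call *events* the positions of $\alpha$ and the hidden steps of all the $\rho_c$. Identify each visible step of $\rho_c$ with its image under $e_c$. Order the events by the orders of $\alpha$ and of the $\rho_c$, with $e_c(0)$ before all steps of $\rho_c$. This relation is acyclic because the $e_c$ are increasing.

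Each event has finitely many predecessors. Indeed, only finitely many children are created up to a position $j$, and each has finitely many steps up to its last visible step mapped to a position $\le j$. A hidden step is preceded only by finitely many steps of its own run, by $e_c(0)$, and by their predecessors. So the events can be listed in a finite or infinite sequence that respects the order.

We execute them in this sequence. At an unbarred position $j$ the root moves along the path given by (V1). If the letter is a spawn, it creates the children with $e_c(0)=j$. At a barred position, all visible steps mapped there are performed together. They apply the same operation to the same cell or lock and come from disjoint subtrees, so they form a step.

It remains to see that all steps are enabled. Cells, locks and lock stacks inside the subtree of $c$ evolve as in $\rho_c$. Reads of the root's cells are correct by (V2). The root performs $\mathsf{lock}(\ell)$ only when no child holds $\ell$, by the weight condition. The other rules on locks follow from (V3) and (V4). ∎

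## 5 Systems under hypothesis

This section proves Theorem 1. We collect finitely many traces of each type, until they account for everything that children of that type can do.

Every lasso trace can be written as $uv^\omega$, with $v=\varepsilon$ if it is finite, so that the following holds. The word $u$ is nonempty, and the lock stack after $u$ is restored after each copy of $v$ and lies at the bottom of every later lock stack. Indeed, stack heights are bounded, so a period leaves the height unchanged, and we may cut it at a position of minimal height.

A *hypothesis* $H$ is a finite set of lasso traces, each with a fixed factorization of this kind. The *anchor* of a position in $u$ is $0$. The anchor of a position in a copy of $v$ is the first position of that copy.

**Definition 4.** A position $j$ of a weighted word $z$ is *hit* by $H$ if $j=e(i)$ for an embedding $e$ of some trace of $H$ into $z$. It is *hit beyond $s$* if, moreover, $e$ maps the anchor of $i$ to a position greater than $s$. Let $\mathrm{Cov}(H)$ be the set of $z$ such that:

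- **(C1)** every barred position is hit;
- **(C2)** for every $s$, all but finitely many barred positions are hit beyond $s$.

Let $\mathrm{Emb}(H)$ be the set of $z$ into which some trace of $H$ embeds.

Condition (C2) is vacuous on finite words. On infinite words it reflects that a spawn creates only finitely many children.

**Lemma 3.** *$\mathrm{Cov}(H)$ and $\mathrm{Emb}(H)$ are effectively regular.*

*Proof.* An embedding of $uv^\omega$ is described by finitely many sets of positions, one for each position of $uv$. So both languages are MSO-definable, and Büchi's theorem applies. ∎

The next two lemmas compare $\mathrm{Cov}(H)$ with actual coverings.

**Lemma 4.** *If a history $\alpha$ has a covering by traces in $\mathrm{Cov}(H)$, then $\alpha\in\mathrm{Cov}(H)$.*

*Proof.* Let the covering consist of the embeddings $e_c$ of traces $w_c$. Condition (C1) follows by composing embeddings. For (C2), fix $s$. If $e_c(0)>s$, then every barred position in the image of $e_c$ is hit beyond $s$. There are only finitely many other $c$. For each of them, all but finitely many barred positions of $w_c$ are hit beyond $s$. So are their images, because $e_c(i)\ge i$ for all $i$. ∎

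The converse can fail for arbitrary infinite words, which may need infinitely many children from one spawn. It holds for lassos.

**Lemma 5.** *Every lasso history $\alpha\in\mathrm{Cov}(H)$ has a covering by traces from $H$.*

*Proof.* By (C1), any finite set of barred positions is covered by finitely many embeddings. This settles the case of finite $\alpha$.

Let $\alpha=\beta\gamma^\omega$ with $\gamma$ nonempty, and fix a barred position of $\gamma$. It suffices to cover almost all its occurrences, using each position of $\alpha$ finitely often. By (C2), some occurrence $j=e(i)$ is hit beyond $|\beta|$, where $e$ embeds $uv^\omega\in H$.

If $i$ lies in $u$, then $e(0)>|\beta|$. The shifts of $e$ by multiples of $|\gamma|$ are then embeddings. They cover all occurrences from $j$ on, and each position lies in finitely many of them.

Otherwise $e$ maps the copy of $v$ containing $i$ into an interval $[j_1,j_2]$ with $j_1>|\beta|$. Let $h$ be the weight of the last position of $u$, which is also that of the last position of $v$. All later weights of the trace contain $h$. Hence all weights of $\alpha$ from $e(|u|-1)$ on contain $h$.

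Choose a multiple $P$ of $|\gamma|$ with $P>j_2-j_1$. For each multiple $k$ of $|\gamma|$ with $0\le k<P$, define $e_k$ as follows. It agrees with $e$ on $u$. For $n\ge0$, it maps the $n$-th copy of $v$ as $e$ maps the chosen copy, shifted by $k+nP$. Inside the shifted intervals the weight condition holds by periodicity. Between them, and between $u$ and the first one, only $h$ is required. So the $e_k$ are finitely many embeddings that cover all occurrences from $j$ on. ∎

**The algorithm.** We keep a hypothesis $H_t$ for each type $t$, initially empty, and write $H_S=\bigcup_{t\in S}H_t$. Let $\mathrm{Hist}(d,t)$ be the set of words $\alpha$ that are valid for $d$ and satisfy, for some $S\subseteq T$,
$$\alpha\in R_{d,t,S}\cap\mathrm{Cov}(H_S)\cap\bigcap_{t'\in S}\mathrm{Emb}(H_{t'}).$$
For Theorem 1(a) we admit only finite words $\alpha$. The algorithm repeats the following *round* as long as possible:

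> Find $d$, $t$ and a lasso $\alpha\in\mathrm{Hist}(d,t)$ with $\mathrm{tr}_d(\alpha)\notin\mathrm{Cov}(H_t)\cap\mathrm{Emb}(H_t)$, and add $\mathrm{tr}_d(\alpha)$ to $H_t$.

**Lemma 6.** *For regular $K$ it is decidable whether $\mathrm{Hist}(d,t)\cap K$ is nonempty. If it is, it contains a lasso, which can be computed.*

*Proof.* By Lemma 3, all conditions on $\alpha$ except (V1) define a regular language $K'$. Erasing its barred letters gives another regular language. By admissibility, or $\omega$-admissibility, we can decide whether a word of this language labels a path from the initial state of $d$, and find such a lasso. The words of $K'$ that project to this lasso form a nonempty regular language, which contains a lasso. ∎

The trace of $\alpha$ is computed by a finite transducer, so the condition on it in a round is regular. Hence rounds are effective. When no round is possible, no word of $\mathrm{Hist}(d,t)$, lasso or not, has its trace outside $\mathrm{Cov}(H_t)\cap\mathrm{Emb}(H_t)$.

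**Lemma 7.** *At every stage, each lasso in $\mathrm{Hist}(d,t)$ is the root history of a $d$-run of type $t$ and finite depth. In case (a) this run is finite.*

*Proof.* By induction on the number of rounds, every trace in $H_{t'}$ comes from such a run of type $t'$. Let $\alpha\in\mathrm{Hist}(d,t)$ be a lasso, with associated set $S$. Lemma 5 gives a covering of $\alpha$ by traces from $H_S$. Add one embedding of a trace from $H_{t'}$ for each $t'\in S$.

Lemma 2 now yields a $d$-run with root history $\alpha$, whose children have exactly the types in $S$. Its type is $t$ since $\alpha\in R_{d,t,S}$. Its depth is finite since the hypotheses are finite. In case (a) it is composed of finitely many finite runs. ∎

Termination is where nesting is used. Consider a finite alphabet whose letters have numerical priorities. Write
$$a_1\cdots a_n\preccurlyeq a_1z_1\cdots a_nz_n$$
if no letter of the word $z_i$ has higher priority than $a_i$, for each $i$. In particular, the empty word is comparable only to itself. This is the mirror image of the generalized priority embedding of [10], and it is a well-quasi-order [10, Section 3].

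**Lemma 8.** *The algorithm terminates.*

*Proof.* To a round that adds $w=uv^\omega$ to $H_t$ we associate a *witness* $(t,\hat u,\hat v)$. This is a factorization of $w$ with one marked position, chosen according to the first case that applies.

- If $w\notin\mathrm{Emb}(H_t)$, we mark position $0$ of $u$.
- If (C1) fails, we unroll $u$ to some $uv^k$ containing a barred position that is not hit, and mark this position.
- Otherwise (C2) fails for some $s$. Then some barred position of $v$ has infinitely many occurrences that are not hit beyond $s$. We mark it in $v$.

We annotate every letter of $\hat u$ and $\hat v$ with its mark and with the lock stack after it. Its priority is $|L|$ minus the height of this stack.

Suppose that an earlier witness $(t,\hat u',\hat v')$, belonging to $w'\in H_t$, satisfies $\hat u'\preccurlyeq\hat u$ and $\hat v'\preccurlyeq\hat v$. Map $\hat u'$ into $\hat u$, and the $n$-th copy of $\hat v'$ into the $n$-th copy of $\hat v$, for every $n$. This defines an increasing, letter-preserving map $e$ from $w'$ to $w$.

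The lock stack at $e(i)$ equals the one at $i$. Up to the position before $e(i+1)$, the height in $w$ does not drop below its value at $e(i)$. Since stacks change by single pushes and pops, all locks held at $i$ are held throughout this interval. So $e$ is an embedding.

Each witness has exactly one mark, so mark is mapped to mark. If the mark lies in $\hat u$, then $w\in\mathrm{Emb}(H_t)$ and the marked position is hit. This contradicts each of the first two cases. If it lies in $\hat v$, neither factorization was unrolled, and almost all occurrences of the marked position are hit beyond $s$. This contradicts the third case.

Thus the witnesses form a *bad* sequence: none dominates an earlier one, where types are compared by equality and words by $\preccurlyeq$. Such a sequence is finite. ∎

*Proof of Theorem 1.* Consider the final hypotheses. We claim that every well-founded $d$-run of type $t$, finite in case (a), has its root history $\alpha$ in $\mathrm{Hist}(d,t)$. As no round is possible, its trace then lies in $\mathrm{Cov}(H_t)\cap\mathrm{Emb}(H_t)$.

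We argue by induction on the well-founded tree. Let $S$ be the set of types of the root's children, so that $\alpha\in R_{d,t,S}$. By Lemma 2, $\alpha$ is valid and is covered by the traces of the children. By induction, the trace of a child of type $t'$ lies in $\mathrm{Cov}(H_{t'})\cap\mathrm{Emb}(H_{t'})$. Lemma 4 gives $\alpha\in\mathrm{Cov}(H_S)$. Composing embeddings gives $\alpha\in\mathrm{Emb}(H_{t'})$ for every $t'\in S$. This proves the claim.

By the claim and Lemmas 6 and 7, a run of the required kind with type $t$ exists iff $\mathrm{Hist}(d_{\rm init},t)\ne\emptyset$. We test this for all $t\in T_{\rm acc}$ and conclude by Lemma 1. ∎

The proof describes the finite behaviors exactly: they are the words in the sets $\mathrm{Hist}(d_{\rm init},t)$ computed in case (a).

**Corollary 1.** *For $\mathcal S$ in an admissible class, one can compute a regular language $K$ such that the root histories of finite runs are exactly the words of $K$ whose unbarred letters label a path from $q_{\rm init}$. For pushdown processes they form an effectively context-free language.*

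## 6 Complexity

### 6.1 Upper bound

For pushdown processes, the time of a round is primitive recursive in the size of the input and of the current hypotheses. Translating MSO to automata costs at most a tower of exponentials, and shortest lassos of pushdown systems have exponential size.

The size of the witness is bounded in the same way. Indeed, the positions of a lasso that are not hit are MSO-definable, which bounds the first of them. So there are a primitive recursive $g$ and a number $n$, primitive recursive in the input size, such that round $i$ and its witness are bounded by $g^i(n)$.

It remains to bound the number of rounds. We use the following consequence of the length function theorem for ordinals [19] and of the invariance of fast-growing classes under primitive recursive control [20, Section 4].

> For every increasing primitive recursive $g$ there is a primitive recursive $f$ with the following property. Take a strictly descending sequence of $M$ ordinals below a tower of $n$ $\omega$'s, such that all coefficients in the Cantor normal form of the $i$-th ordinal are at most $g^i(n)$. Then $g^M(n)\le F_{\varepsilon_0}(f(n))$.

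We convert the witnesses into such a sequence by the method of residuals from [21, 10].

A *sum* is a finite list of products, a *product* is a finite list of atoms, and an *atom* is $E^*$ for a sum $E$. These expressions denote quasi-orders, formed by disjoint union, Cartesian product and the subword order on lists. The empty product is a singleton, so finite sets are sums. The *norm* of an element is the greatest length of a list in it. A *reflection* is a map $r$ such that $r(x)\le r(y)$ implies $x\le y$. It sends bad sequences to bad sequences.

Let $A$ be the alphabet of the witnesses. Words with priorities at most $k$ reflect into $E_k$, where $E_{-1}$ is a singleton and
$$E_k=E_{k-1}+E_{k-1}\times A\times(E_{k-1}\times A)^*\times E_{k-1},$$
multiplied out. To see this, cut a word at its letters of priority $k$. Any block skipped by the subword order then follows a matched letter of priority $k$, as $\preccurlyeq$ allows. So witnesses reflect into $T\times E_{|L|}\times E_{|L|}$, and their norms are at most their lengths.

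Using the natural sum $\oplus$, assign ordinals to expressions by
$$o\Big(\sum_iP_i\Big)=\bigoplus_i\omega^{\mathrm{rk}(P_i)},\qquad \mathrm{rk}\Big(\prod_jA_j\Big)=\bigoplus_j\mathrm{rk}(A_j),\qquad \mathrm{rk}(E^*)=\omega^{o(E)}.$$

**Lemma 9.** *For every sum $E$ and $x\in E$ there is a sum $E/x$ with $o(E/x)<o(E)$, into which $\{y\in E:x\not\le y\}$ reflects without increase of norms. Its size is primitive recursively bounded in the size of $E$ and the norm of $x$.*

*Proof.* We use structural induction. Consider first an atom $E^*$ and a list $x_1\cdots x_k$. Greedy matching cuts any list that is not above it as $y_1z_1y_2\cdots z_{i-1}y_i$ with $i\le k$. Here $z_j\in E$, and no element of the list $y_j$ is above $x_j$. So these lists reflect into
$$\sum_{i\le k}(E/x_1)^*\times E\times(E/x_2)^*\times\cdots\times E\times(E/x_i)^*.$$
Multiply this out. The atoms $(E/x_j)^*$ have rank below $\omega^{o(E)}$ by induction. The atoms of $E$ have rank at most $o(E)$, which is below $\omega^{o(E)}$. The ordinals below $\omega^{o(E)}$ are closed under $\oplus$, so every resulting product has rank below $\mathrm{rk}(E^*)$.

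In a product, a tuple that is not above $x$ fails in some component. We replace that atom as above, multiply out, and sum over the components. All resulting products have smaller rank. In a sum, we replace the product containing $x$ in this way, which decreases $o$.

Each level of nesting increases the size at most exponentially. ∎

Apply Lemma 9 to the first witness, reflect the remaining ones, and repeat. This gives a strictly descending sequence of ordinals, one per round. The coefficients and the tower height of $o(E)$ are at most linear in the size of $E$. So the quoted bound applies, after enlarging $g$ and $n$ primitive recursively. The algorithm therefore runs in $\mathbf F_{\varepsilon_0}$.

### 6.2 Lower bound

A *priority channel system* [10] is a finite automaton that writes to and reads from FIFO channels $1,\dots,m$ over the alphabet $\{0,\dots,k\}$. At any time, a channel content $z_1a_1\cdots z_na_n$ may degrade to $a_1\cdots a_n$, provided that all letters of $z_i$ are at most $a_i$, for each $i$. Deciding whether one given configuration is reachable from another is $\mathbf F_{\varepsilon_0}$-hard [10].

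We encode a configuration with state $q$ and channel contents $w_1,\dots,w_m$ as the word $q\,w_1\$_1\cdots w_m\$_m$. A channel letter is its own priority. The *markers* $q,\$_1,\dots,\$_m$ have priority $-1$.

Processes have locks $0,\dots,k$, one local variable $x$, a parameter $y$ bound to the parent's $x$, and a global variable. Let $\mathit{sep}$ be a value different from all letters and from $v_{\rm init}$.

To *emit* a letter $b$, a process performs
$$\mathsf w(x,\mathit{sep})\ \ \mathsf{lock}(b)\ \ \mathsf{unlock}(b)\ \ \mathsf w(x,b),$$
omitting the lock operations for markers. To *receive* $a$, a process first guesses the letter $a'$ that it will receive next, and then:

1. reads $\mathit{sep}$ from $y$;
2. acquires, in decreasing order, the missing locks above the priority of $a'$;
3. reads $a$ from $y$;
4. releases the locks that are not above the priority of $a'$.

For the last letter it takes $a'=k$. Its lock stack always has the form $k,k-1,\dots,j$ or is empty, so these operations are nested.

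**Lemma 10.** *A child can receive the encoding of a configuration $C'$ while its parent emits that of $C$ iff $C$ can degrade to $C'$, possibly without any loss.*

*Proof.* Because of step 1, the received letters come from distinct emissions, in order. All markers are received, since each is emitted only once. Suppose that a channel letter $b$ is skipped between the received letters $a$ and $a'$. Its $\mathsf{lock}(b)$ comes after $a$ has been overwritten and before $a'$ is written. So it falls between the two reads. During that time the child holds all locks above the priority of $a'$. Hence $b$ is at most the priority of $a'$, and in particular $a'$ is not a marker. This is exactly the rule for degrading.

Conversely, while it waits for a letter $a$ other than the initial marker, the child holds exactly the locks above the priority of $a$. So the parent can emit the letters to be skipped, and then $a$. The child performs step 1 just after the $\mathit{sep}$ of this last emission, and steps 2–4 just after its end. ∎

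There are three kinds of processes.

- The root spawns workers and checkers, and emits the initial configuration.
- A *worker* spawns workers and checkers, and guesses a rule of the channel system. It receives a configuration and emits, on the fly, its successor under that rule. It emits $\$_m$ only after receiving $\$_m$.
- A *checker* receives the target configuration and then writes $\#$ to the global variable.

The resulting finite-state system has polynomial size. If a checker writes $\#$, then all its ancestors have emitted complete configurations. By Lemma 10 these yield a run of the channel system to the target.

Conversely, a run of the channel system is simulated by a chain with one worker for each rule applied, followed by a checker. Each process handles a received letter completely, with its descendants reacting as in Lemma 10, before its parent continues. This completes the proof of Theorem 2.

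## 7 Limits of decidability

We now relax the assumptions of Theorem 1 one at a time.

**Theorem 3.** *Model checking is undecidable in each of the following cases.*

1. *Runs need not be well-founded. This holds for finite-state processes without locks.*
2. *Children may release locks in any order. This holds for pushdown processes with two locks and depth one.*
3. *Children may take locks exclusively, or specifications need not be closed under duplication. This holds for pushdown processes of depth one.*

*Proof.* 1. It is undecidable whether a finite set of Wang tiles can tile some torus [9]. A *row* is a nonempty cyclic sequence of tiles whose adjacent sides match.

A worker spawns workers once, and then guesses a row, tile by tile. For the $j$-th tile it reads the pair (south color, $j\bmod2$) from its parent's variable, and writes (north color, $j\bmod 2$) to its own. Finally it reads $\mathit{end}$, writes $\mathit{end}$, and writes $\#$ to a global variable. The root does the same without reading. We ask for a run that writes $\#$ infinitely often.

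In such a run, the processes that write $\mathit{end}$ form an infinite, finitely branching tree. Take an infinite branch. Because of the parity bits, the south colors of each row form a subsequence of the north colors of the previous row. So the row lengths eventually stabilize, and from then on the two sequences are equal. Some row then repeats, which gives a tiling of a torus.

Conversely, unroll a tiling into an infinite sequence of rows, and use one process for each. The process at depth $k$ spawns at time $2k-1$. It performs its $j$-th read at time $2k+3j$ and its $j$-th write to its own variable at time $2k+3j+1$, for $j\ge0$. Every read falls between the matching write of the parent and the next one. So all processes write $\#$.

2. We use hand-over-hand locking, as in [14], to decide whether two context-free languages intersect. Indices of the locks $\ell_0,\ell_1$ are taken modulo $2$.

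The root spawns children with handle $\ell_0$, and generates a word $a_1a_2\cdots$ of the first language, followed by an end marker. In round $i\ge1$ it writes $(a_i,i\bmod2)$, and then locks and unlocks $\ell_{i-1}$. In its own round $i$, a child acquires $\ell_i$, reads a value of parity $i$, and releases $\ell_{i-1}$. It writes $\#$ if it reads a word of the second language followed by the end marker.

By induction, a child's $i$-th read sees the $i$-th write. By parity it cannot see an earlier one. It cannot see a later one, because the child holds $\ell_{i-1}$ from before the $i$-th write until after its $i$-th read. Conversely, one child can follow the root in lockstep. So $\#$ can be written iff the languages intersect.

3. An exclusive lock that every child takes first and never releases leaves one active child. So does the specification "the root has exactly one child". Two pushdown processes with a shared variable remain, for which reachability is undecidable [18]. ∎

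## 8 Processes with generalized futures

In a process with *generalized futures* there are no locks and no global variables, a process never writes to its own variables, and initial values are neither read nor written. For pushdown processes of this kind, reachability is in EXPTIME, and this bound was conjectured to be tight [17].

**Theorem 4.** *Reachability for processes with generalized futures is EXPTIME-complete. It is hard already for finite-state processes with one variable.*

*Proof.* We reduce from acceptance by an alternating Turing machine with linear space. Its configurations are words $c=c_1\cdots c_n$. A non-halting configuration has two successors $s_0(c)$ and $s_1(c)$, each letter of which is determined by three adjacent letters of $c$.

A process $\mathit{cell}(i,a)$ writes $(i,a)$ to its parent's variable. To *evaluate* $c$, a process spawns $\mathit{cell}(i,c_i)$ for every $i$, and then processes $W_0$ and $W_1$. It then proceeds according to the state in $c$:

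- if the state is accepting, the evaluation ends, and if it is rejecting, the process blocks;
- if it is existential, the process reads $\mathit{yes}_0$ or $\mathit{yes}_1$ from its own variable;
- if it is universal, the process reads both values.

The process $W_b$ reads $(1,c_1),\dots,(n,c_n)$ from its parent's variable. It evaluates $s_b(c)$, spawning the cells on the fly, and then writes $\mathit{yes}_b$ to its parent's variable. The root evaluates the initial configuration and outputs $\#$. This system has polynomial size.

For each $i$, at most one pair $(i,a)$ is ever written to a given process's variable. So $W_b$ reads exactly the configuration of its parent. By induction on time, an evaluation of $c$ ends only if the machine accepts from $c$. The converse follows by induction on an accepting computation tree, using two copies of each cell. ∎

## 9 Conclusions

Parametric process creation is compatible with shared variables, joins and nested readers–writer locks at the same time. MSO properties of the process tree that are closed under duplication are decidable on finite runs, and for pushdown processes on well-founded infinite runs. For finite-state and pushdown processes the complexity is $\mathbf F_{\varepsilon_0}$. The central step is to summarize children by finitely many complete traces, which justify the actions seen by their parent one position at a time.

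Theorem 1(b) relies on lasso witnesses, so it does not cover infinite runs of higher-order pushdown processes. Our lower bound uses an unbounded number of locks, and we have not determined the complexity for a fixed number. It would also be interesting to know under which discipline locks can be passed to deeper descendants, as variables are.
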